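\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\OO}{\Omega}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Paths of the Skorohod integral]{Skorohod integration, maximal estimates and the failure of path continuity}
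\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the indefinite Skorohod integral of a process in $\LL^{1,2}$ need not have a continuous version, or even a bounded one. We also determine how much additional Malliavin smoothness, or additional integrability, restores continuity. In both scales the threshold is logarithmic and is given by the same integral test. The main tool is an integration by parts formula in an auxiliary time variable. It gives a maximal estimate which covers adapted and anticipating integrands at once.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sko} Skorohod extended the It\^o integral to integrands which may depend on the future of the driving Brownian motion $W$. His integral $\delta$ is the adjoint of the Malliavin derivative $D$ (see \cite{GT}), and in \cite{NP} Nualart and Pardoux made it the basis of an anticipating stochastic calculus (see also the monograph \cite{Nua}). The basic class of integrands in this calculus is $\LL^{1,2}$, the processes $u$ for which both $u$ and $Du$ are square integrable. For such $u$ the indefinite integral
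\[
J(u)(t)=\delta(\one_{[0,t]}u),\qquad t\in[0,1],
\]
is well defined and continuous in mean square. It is not a martingale, so the usual proof that stochastic integrals have continuous paths does not apply.

Continuous paths are needed for the anticipating It\^o formula, and several sufficient conditions are known. Moment conditions on $Du$ appear already in \cite{NP}. The standard criterion is that $\E\int_0^1\|Du_t\|^p\,dt<\infty$ for some $p>2$ (see \cite{HN}, \cite[Section 3.2]{Nua}, and \cite{PV14} for Banach spaces). Imkeller \cite{Imk} proved continuity for integrands in a finite sum of Wiener chaoses. Al\`os and Nualart \cite{AN} introduced a class $\LL^F$ which contains both the adapted and the twice differentiable processes. They obtained continuity in this class under an extra moment condition of order greater than two. In the other direction, there are Skorohod integral processes with jumps (see \cite[Section 3.2]{Nua}), but their integrands are not Malliavin differentiable. To the best of our knowledge it has remained open whether any extra condition is needed when $u\in\LL^{1,2}$. A similar endpoint question for stochastic convolutions was recently answered in the negative in \cite{VW}.

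In this paper we settle the question for the Skorohod integral.

\begin{theorem}\label{thm:intro}
There is a process $u\in\LL^{1,2}$ such that every version of $J(u)$ has almost surely unbounded paths. One can arrange that $\|u\|_{C^1[0,1]}$ and $\|Du\|_{L^2((0,1)^2)}$ are bounded random variables.
\end{theorem}

In particular, Meyer's $L^p$-estimate for $\delta$ has no maximal version for any $p$. The next result says how much is missing. Here $\Pi_n$ is the projection onto the $n$th Wiener chaos, and $\|Du_t\|$ is the norm of $s\mapsto D_su_t$ in $L^2(0,1)$.

\begin{theorem}\label{thm:test}
Let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing with $\sup_x\varphi(2x)/\varphi(x)<\infty$, and put $\Phi(x)=\varphi(\log(e+x))$. The following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\displaystyle\int_0^\infty\frac{dx}{\varphi(x)}<\infty$.
\item $J(u)$ has a continuous version for every $u\in\LL^{1,2}$ with
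\begin{equation}\label{eq:smooth}
\sum_{n\geq0}(n+1)\Phi(n)\,\E\int_0^1|\Pi_nu_t|^2\,dt<\infty.
\end{equation}
\item $J(u)$ has a continuous version for every $u\in\LL^{1,2}$ with
\begin{equation}\label{eq:integr}
\E\int_0^1\|Du_t\|^2\,\Phi(\|Du_t\|)\,dt<\infty.
\end{equation}
\end{enumerate}
If {\rm(1)} fails, there is one $u\in\LL^{1,2}$ which satisfies both \eqref{eq:smooth} and \eqref{eq:integr} and for which every version of $J(u)$ is almost surely unbounded.
\end{theorem}

Thus a factor $\log^\alpha$ suffices in either scale if and only if $\alpha>1$. Part (2) contains the finite chaos result and part (3) contains the criterion with $p>2$. The smoothness in (2) is in fact needed only with respect to the future of $W$ (see Corollary \ref{cor:future}). As a consequence, the extra moment condition for continuity in $\LL^F$ can be dropped.

Our method has a parallel in the work of Pronk and Veraar \cite{PV15} on the forward integral of Russo and Vallois \cite{RV}. They estimate regularized anticipating integrals by recognizing them as It\^o integrals. From this they derive, for adapted $G$ and nonadapted $M$, the formula
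\begin{equation}\label{eq:PV}
\int_0^1MG\,d^-W=M(0)\int_0^1G\,dW+\int_0^1M'(s)\Big(\int_s^1G\,dW\Big)ds.
\end{equation}
Since the last It\^o integral is small for $s$ near $1$, the derivative $M'(s)$ may blow up like $(1-s)^{-\theta}$ with $\theta<3/2$ if $G$ is sufficiently integrable. A general element of $\LL^{1,2}$ has no regularity in time, so \eqref{eq:PV} cannot be applied to it. We realize $W$ as the terminal value of a Brownian sheet and integrate by parts in the new time variable. Malliavin smoothness of $u$ then becomes time regularity of the multiplier, and one Malliavin derivative corresponds to the critical exponent $\theta=3/2$. This gives the maximal estimate of Section \ref{sec:parts}. It also shows what a counterexample has to look like: the terms of the formula must be square summable but not summable. Such an example is built in Section \ref{sec:counter}, using the classical idea of rearranging a Haar series (see \cite[Chapter 3]{KS}).

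\section{Preliminaries}\label{sec:prel}

Throughout, $H=L^2(0,1)$ with inner product $\lb\cdot,\cdot\rb$ and norm $\|\cdot\|$, and $W$ is a standard Brownian motion on $[0,1]$. We write $W(h)=\int_0^1h\,dW$ and let $\W$ be the $\sigma$-algebra generated by $W$. Integrands are elements of $\cL^p=L^p(\OO,\W;H)$, and $\|\cdot\|_p$ is the norm of $L^p(\OO;H)$. All $\sigma$-algebras are completed. A \emph{weight} is a nondecreasing function $\varphi:[0,\infty)\to[1,\infty)$, and we always write $\Phi(x)=\varphi(\log(e+x))$. A weight is \emph{doubling} if $\sup_x\varphi(2x)/\varphi(x)<\infty$. The letter $C$ stands for finite constants, and subscripts record what they depend on.

\subsection{Malliavin calculus}
The facts in this subsection can be found in \cite[Chapter 1]{Nua}. The exponentials $\Ex(g)=\exp(W(g)-\frac12\|g\|^2)$, $g\in H$, span a dense subspace of $\DD^{1,2}$, and $D\Ex(g)=\Ex(g)g$. Hence, for $u\in\cL^2$ and $F\in L^2(\OO,\W)$, one has $u\in\Dom\delta$ and $\delta(u)=F$ if and only if
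\begin{equation}\label{eq:dual}
\E[F\,\Ex(g)]=\E[\Ex(g)\lb u,g\rb],\qquad g\in H.
\end{equation}
The operator $\delta$ is closed, and
\begin{equation}\label{eq:product}
\delta(Fh)=FW(h)-\lb DF,h\rb,\qquad F\in\DD^{1,2},\ h\in H.
\end{equation}
The norm of $\LL^{1,p}=L^p(0,1;\DD^{1,p})$ is given by $\|u\|_{1,p}^p=\E\int_0^1(|u_t|^p+\|Du_t\|^p)\,dt$. For $u\in\LL^{1,2}$,
\begin{equation}\label{eq:L2}
\E|\delta(u)|^2\leq\|u\|_{1,2}^2=\sum_{n\geq0}(n+1)\|\Pi_nu\|_2^2.
\end{equation}

Let $L=-\sum_nn\Pi_n$. The Ornstein--Uhlenbeck semigroup $P_r=e^{rL}$ is contractive on $\cL^p$. If $F=f(W(h_0),\dots,W(h_j))$ with orthonormal $h_i$, and $f$ is smooth with bounded derivatives, then $LF=\sum_i(\partial_i^2f-W(h_i)\partial_if)$.

We use Meyer's inequalities in two forms. Let $1<p<\infty$. First,
\begin{equation}\label{eq:Meyer}
\|\delta(u)\|_{L^p(\OO)}\leq C_p\big(\|u\|_p+\|Du\|_{L^p(\OO;H\otimes H)}\big),\qquad u\in\DD^{1,p}(H).
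\end{equation}
Second, $(-L)^{-1/2}:=\sum_{n\geq1}n^{-1/2}\Pi_n$ is bounded from $L^p(\OO,\W)$ to $\DD^{1,p}$. By duality, the operator $R=(-L)^{-1/2}\big(D(-L)^{-1/2}\big)^*$ satisfies
\begin{equation}\label{eq:R}
\|Rg\|_{\DD^{1,p}}\leq C_p\|g\|_p\quad(g\in\cL^p),\qquad RDF=F-\E F\quad(F\in\DD^{1,2}).
\end{equation}

\subsection{Smoothness with respect to the future}
Every $u\in\cL^2$ has a chaos expansion $u_t=\sum_nI_n(f_n(\cdot,t))$. Define $\Pi_k^+u$ by multiplying each kernel $f_n(s_1,\dots,s_n,t)$ by the indicator of the set where exactly $k$ of the $s_i$ exceed $t$. The $\Pi_k^+$, $k\geq0$, are mutually orthogonal projections on $\cL^2$ whose sum is the identity. The range of $\Pi_0^+$ consists of the adapted processes. The $\Pi_k^+$ commute with the $\Pi_n$, and $\Pi_k^+\Pi_n=0$ for $k>n$. Therefore, for every nondecreasing sequence $w\geq 0$,
\begin{equation}\label{eq:compare}
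\sum_kw(k)\|\Pi_k^+u\|_2^2\leq\sum_nw(n)\|\Pi_nu\|_2^2.
\end{equation}
We put $P_r^+=\sum_ke^{-rk}\Pi_k^+$. This is a strongly continuous contraction semigroup on $\cL^2$, which acts on $u_t$ only through the increments of $W$ after time $t$.

For $2\leq p<\infty$ and $1\leq q<\infty$ we use the Besov type norms
\begin{align*}
\|u\|_{B_{p,q}}&=\|u\|_p+\big\|\big(2^{j/2}\|u-P_{2^{-j}}u\|_p\big)_{j\geq1}\big\|_{\ell^q},\\
\|u\|_{B^+}&=\|u\|_2+\sum_{j\geq1}2^{j/2}\|u-P^+_{2^{-j}}u\|_2.
\end{align*}
They measure Malliavin smoothness of order one. Indeed, by \eqref{eq:L2} the norm of $B_{2,2}$ is equivalent to that of $\LL^{1,2}$.

\subsection{An auxiliary time variable}
For $f\in L^2((0,1)^2)$ put $\bar f=\int_0^1f(\rho,\cdot)\,d\rho\in H$. Enlarge the probability space so that it carries an isonormal process $B'$ over $L^2((0,1)^2)$ which is independent of $W$, and set
\[
B(f)=W(\bar f)+B'(f-\one\otimes\bar f).
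\]
Then $B$ is isonormal and $W(h)=B(\one\otimes h)$. The continuous versions constructed below are $\W$-measurable, so they are defined on the original space.

For $\rho,t\in[0,1]$ let $S_{\rho,t}=\big((0,\rho)\times(0,1)\big)\cup\big((0,1)\times(0,t)\big)$. Let $\B_{\rho,t}$ be generated by the $B(f)$ with $f$ vanishing outside $S_{\rho,t}$, and put $\B_\rho=\B_{\rho,0}$. We will use two facts.
\begin{itemize}
\item The operators $B_\rho h=B(\one_{(0,\rho)}\otimes h)$ form a cylindrical Brownian motion for the filtration $(\B_\rho)_{\rho\in[0,1]}$, and $B_1=W$.
\item For fixed $\rho<1$, the process $\beta^\rho(t)=(B_1-B_\rho)\one_{(0,t)}$ is a Brownian motion with variance $(1-\rho)t$ for the filtration $(\B_{\rho,t})_{t\in[0,1]}$.
\end{itemize}

\begin{lemma}\label{lem:Mehler}
Let $r>0$, $\rho=e^{-r}$ and $v\in\cL^2$.
\begin{enumerate}[{\rm (1)}]
\item The process $\zeta=\E[v|\B_\rho]$ satisfies $\E[\zeta|\W]=P_rv$, and $\|\zeta\|_p\leq\|v\|_p$ for $p\geq 2$.
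\item There is a $(\B_{\rho,t})_t$-progressive process $\zeta$ with $\E[\zeta|\W]=P_r^+v$ and $\|\zeta\|_2\leq\|v\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) we take for $\zeta$ a progressive version of $t\mapsto\E[v_t|\B_{\rho,t}]$. In both cases $v\mapsto\zeta$ is a linear contraction, so it suffices to check the identities for $v=\Ex(g)h$ with $g,h\in H$. Put $\Ex_B(f)=\exp(B(f)-\frac12\|f\|_{L^2}^2)$. By independence,
\[
\E[\Ex_B(f)|\B_{\rho,t}]=\Ex_B(\one_{S_{\rho,t}}f),\qquad\E[\Ex_B(f)|\W]=\Ex(\bar f).
\]
Since $\Ex(g)=\Ex_B(\one\otimes g)$, this gives
\[
\E\big[\E[\Ex(g)|\B_{\rho,t}]\,\big|\,\W\big]=\Ex\big(g\one_{(0,t)}+\rho g\one_{(t,1)}\big).
\]
Now use $\Ex(g)=\sum_nI_n(g^{\otimes n})/n!$. The case $t=0$ gives (1), and the general case gives (2).
\end{proof}

\section{Integration by parts}\label{sec:parts}

We first identify the Skorohod integral of a regularized integrand with the projection of an It\^o integral. The identity is a relative of Mehler's formula and of the Gaussian rotation argument of Maurey and Pisier (see \cite{Pis}). What matters here is that it holds for all $t$ with one and the same martingale.

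\begin{proposition}\label{prop:block}
Let $0<\rho<1$ and $2\leq p<\infty$. Let $\zeta\in L^p(\OO;H)$ be $(\B_{\rho,t})_t$-progressive, and put $u=\E[\zeta|\W]$. Then $\one_{[0,t]}u\in\Dom\delta$ for all $t\in[0,1]$, and
\begin{equation}\label{eq:block}
J(u)(t)=\frac1{1-\rho}\,\E\Big[\int_0^t\zeta\,d\beta^\rho\,\Big|\,\W\Big].
\end{equation}
Moreover, $J(u)$ has a continuous version, and
\begin{equation}\label{eq:blockest}
\|J(u)\|_{L^p(\OO;C[0,1])}\leq C_p(1-\rho)^{-1/2}\|\zeta\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Let $G=\Ex(g)$ with $g\in H$. Then
\[
G_s:=\E[G|\B_{\rho,s}]=G_0\exp\Big(\int_0^sg\,d\beta^\rho-\frac{1-\rho}2\int_0^sg(x)^2\,dx\Big),
\]
and therefore $G=G_0+\int_0^1G_sg(s)\,d\beta^\rho(s)$. By the It\^o isometry, the adaptedness of $\zeta$ and the $\W$-measurability of $G$,
\[
\E\Big[G\int_0^t\zeta\,d\beta^\rho\Big]=(1-\rho)\int_0^t\E[G_s\zeta_s]\,g(s)\,ds=(1-\rho)\,\E[G\lb\one_{[0,t]}u,g\rb].
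\]
By \eqref{eq:dual} this proves \eqref{eq:block}.

The Burkholder--Davis--Gundy inequality shows that $\int_0^\cdot\zeta\,d\beta^\rho$ has norm at most $C_p(1-\rho)^{1/2}\|\zeta\|_p$ in $L^p(\OO;C[0,1])$. Conditional expectation is a contraction on this space and commutes with point evaluations. This gives the continuous version and \eqref{eq:blockest}.
\end{proof}

The next theorem is our main maximal estimate.

\begin{theorem}\label{thm:max}
Let $2\leq p<\infty$ and $u\in\cL^2$.
\begin{enumerate}[{\rm (1)}]
\item If $\|u\|_{B_{p,1}}<\infty$, then $\one_{[0,t]}u\in\Dom\delta$ for all $t$, and $J(u)$ has a continuous version with
\[
\|J(u)\|_{L^p(\OO;C[0,1])}\leq C_p\|u\|_{B_{p,1}}.
\]
\item If $\|u\|_{B^+}<\infty$, then $\one_{[0,t]}u\in\Dom\delta$ for all $t$, and $J(u)$ has a continuous version with
\[
\|J(u)\|_{L^2(\OO;C[0,1])}\leq C\|u\|_{B^+}.
\]
\end{enumerate}
\end{theorem}

For adapted $u$ one has $P_r^+u=u$. So, up to the constant, (2) contains Doob's estimate for the It\^o integral.

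\begin{proof}
Let $Q_r=P_r$ in case (1). In case (2) let $Q_r=P_r^+$ and $p=2$. For $j\geq 0$ put $r_j=2^{-j}$ and $\rho_j=e^{-r_j}$, so that $1-\rho_j\geq2^{-j-1}$. Define $v_0=u$ and $v_j=u-Q_{r_j}u$ for $j\geq1$. Since $Q_{r_j}v_j=Q_{r_j}u-Q_{r_{j-1}}u$ for $j\geq1$, we have
\begin{equation}\label{eq:telescope}
Q_{r_m}u=\sum_{j=0}^mQ_{r_j}v_j.
\end{equation}
By Lemma \ref{lem:Mehler} there are $(\B_{\rho_j,t})_t$-progressive processes $\zeta_j$ with $\E[\zeta_j|\W]=Q_{r_j}v_j$ and $\|\zeta_j\|_p\leq\|v_j\|_p$. Proposition \ref{prop:block} gives
\[
\|J(Q_{r_j}v_j)\|_{L^p(\OO;C[0,1])}\leq C_p2^{j/2}\|v_j\|_p.
\]
The right-hand side is summable by assumption. By \eqref{eq:telescope}, $J(Q_{r_m}u)$ therefore converges in $L^p(\OO;C[0,1])$, and the limit obeys the required estimate.

For every $t$ we also have $\one_{[0,t]}Q_{r_m}u\to\one_{[0,t]}u$ in $\cL^2$. Since $\delta$ is closed, $\one_{[0,t]}u\in\Dom\delta$ and the limit is a version of $J(u)$.
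\end{proof}

\begin{remark}
The proof establishes the formula
\begin{equation}\label{eq:parts}
J(u)(t)=\E\Big[\sum_{j\geq0}\int_0^t\frac{\zeta_j}{1-\rho_j}\,d(B_1-B_{\rho_j})\,\Big|\,\W\Big].
\end{equation}
The sum has the form of the right-hand side of \eqref{eq:PV} in the variable $\rho$. The multiplier is the step function $M(\rho)=\sum_{\rho_j\leq\rho}\one_{[0,t]}\zeta_j/(1-\rho_j)$, and in case (2) it need not be adapted to $(\B_\rho)$. Put $\varepsilon_j=2^{j/2}\|v_j\|_p$. Spreading the $j$th jump of $M$ over an interval of length $1-\rho_j$ gives a derivative of order at most $\varepsilon_j(1-\rho)^{-3/2}$. The series \eqref{eq:parts} converges absolutely if $(\varepsilon_j)\in\ell^1$, whereas $u\in\LL^{1,2}$ gives only $(\varepsilon_j)\in\ell^2$.
\end{remark}

\begin{corollary}\label{cor:future}
Let $\varphi$ be a weight with $\int_0^\infty dx/\varphi(x)<\infty$. If $u\in\cL^2$ and the sum below is finite, then $J(u)$ is well defined, has a continuous version, and
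\[
\E\sup_{t\in[0,1]}|J(u)(t)|^2\leq C\int_0^\infty\frac{dx}{\varphi(x)}\ \sum_{n\geq0}(n+1)\Phi(n)\|\Pi_n^+u\|_2^2.
\]
By \eqref{eq:compare}, the same holds with $\Pi_n$ in place of $\Pi_n^+$.
\end{corollary}

\begin{proof}
For $k\geq0$ let $u^{(k)}$ be the sum of the $\Pi_n^+u$ with $2^k\leq n+1<2^{k+1}$. Then
\[
\|u^{(k)}-P_r^+u^{(k)}\|_2\leq\min\{1,2^{k+1}r\}\,\|u^{(k)}\|_2.
\]
Summing two geometric series gives $\|u\|_{B^+}\leq C\sum_k2^{k/2}\|u^{(k)}\|_2$. For $n$ in the $k$th block, $\log(e+n)\geq(k+1)/3$. By the Cauchy--Schwarz inequality,
\[
\|u\|_{B^+}^2\leq C\sum_{k\geq0}\frac1{\varphi((k+1)/3)}\ \sum_{n\geq0}(n+1)\Phi(n)\|\Pi_n^+u\|_2^2.
\]
The first sum is at most $3\int_0^\infty dx/\varphi(x)$. Now apply Theorem \ref{thm:max}(2).
\end{proof}

\begin{example}
Take $\varphi(x)=(1+x)^2$. Then $(n+1)\Phi(n)\leq C(1+n+n(n-1))$, and in terms of derivatives the corollary reads
\[
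\E\sup_{t}|J(u)(t)|^2\leq C\,\E\int_0^1\Big(|u_t|^2+\int_t^1|D_su_t|^2\,ds+\int_t^1\!\!\int_t^1|D_rD_su_t|^2\,dr\,ds\Big)dt.
\]
The right-hand side is finite on the class $\LL^F$ of \cite{AN}, and in particular on $\LL^{2,2}$. Hence $J(u)$ has a continuous version for every $u\in\LL^F$.
\end{example}

\section{Integrability and path regularity}\label{sec:integr}

In this section we assume no smoothness beyond $\LL^{1,2}$. In that case \eqref{eq:parts} cannot be estimated term by term, so we keep the integral in the variable $\rho$ as one It\^o integral. This is in the spirit of Gundy's proof of Meyer's inequalities \cite{Gun}. The resulting estimate resembles the bound for Haar polynomials in \cite{Kar}.

\begin{proposition}\label{prop:grid}
For all $u\in\LL^{1,2}$ and $t_1,\dots,t_N\in[0,1]$,
\[
\E\max_{i\leq N}|J(u)(t_i)|\leq4\sqrt{2\log(2N)}\,\|u\|_{1,2}.
\]
\end{proposition}

\begin{proof}
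By \eqref{eq:L2} and density we may assume that $u$ has a finite chaos expansion. Put $z=\sum_n(n+1)\Pi_nu$, and let $Z$ be the continuous version of the martingale $Z_\rho=\E[z|\B_\rho]$. By Lemma \ref{lem:Mehler}(1), $\E[Z_\rho|\W]=\sum_n(n+1)\rho^n\Pi_nu$. Hence
\begin{equation}\label{eq:Z}
\int_0^1\E[Z_\rho|\W]\,d\rho=u,\qquad\E\int_0^1\|Z_\rho\|^2\,d\rho=\int_0^1\E\lb z,Z_\rho\rb\,d\rho=\E\lb z,u\rb=\|u\|_{1,2}^2.
\end{equation}
Consider the continuous martingales $m^i_\rho=\int_0^\rho\lb\one_{[0,t_i]}Z_x,dB_x\rb$. For $G=\Ex(g)$ one has $G=1+\int_0^1\E[G|\B_\rho]\,dB_\rho g$. The It\^o isometry and \eqref{eq:Z} give
\[
\E[Gm_1^i]=\int_0^1\E[G\lb\one_{[0,t_i]}Z_\rho,g\rb]\,d\rho=\E[G\lb\one_{[0,t_i]}u,g\rb].
\]
By \eqref{eq:dual}, $J(u)(t_i)=\E[m^i_1|\W]$. It therefore suffices to estimate $\E\max_i|m_1^i|$.

The quadratic variation of each $m^i$ is at most $A_\rho=\int_0^\rho\|Z_x\|^2\,dx$. For $k\in\mathbb Z$ let
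\[
\tau_k=\inf\{\rho:A_\rho\geq4^k\}\wedge1,\qquad d_k^i=m^i_{\tau_{k+1}}-m^i_{\tau_k}.
\]
Then $m_1^i=\sum_kd_k^i$ with convergence in $L^2(\OO)$, and $d_k^i=0$ on $\{\tau_k=1\}$. Exponential supermartingales give
\[
\E[\exp(\theta d_k^i)|\B_{\tau_k}]\leq\exp(4^{k+1}\theta^2/2),\qquad\theta\in\R.
\]
Since $e^{\theta\max_i|d^i_k|}\leq\sum_i(e^{\theta d^i_k}+e^{-\theta d^i_k})$, Jensen's inequality and optimization over $\theta>0$ yield
\[
\E\big[\max_i|d_k^i|\,\big|\,\B_{\tau_k}\big]\leq2^{k+1}\sqrt{2\log(2N)}\,\one_{\{\tau_k<1\}}.
\]
Finally, by \eqref{eq:Z},
\[
\sum_{k\in\mathbb Z}2^{k+1}\P(\tau_k<1)\leq\sum_{k\in\mathbb Z}2^{k+1}\P(A_1^{1/2}\geq2^k)\leq4\,\E A_1^{1/2}\leq4\|u\|_{1,2}.\qedhere
\]
\end{proof}

The order $\sqrt{\log N}$ cannot be improved (see Remark \ref{rem:gridsharp}). We now combine this estimate with the usual chaining argument in $L^4$.

\begin{lemma}\label{lem:two}
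If $u\in\LL^{1,4}$, then $J(u)$ has a continuous version, and for every integer $m\geq1$,
\[
\E\sup_{t\in[0,1]}|J(u)(t)|\leq C\sqrt m\,\|u\|_{1,2}+C2^{-m/4}\|u\|_{1,4}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Meyer} and the Cauchy--Schwarz inequality, for $s<t$,
\[
\E|J(u)(t)-J(u)(s)|^4\leq C(t-s)\,\E\int_s^t(|u_x|^4+\|Du_x\|^4)\,dx.
\]
Let $\Delta_l$ be the largest absolute increment of $J(u)$ over a dyadic interval of length $2^{-l}$. Summing over these intervals gives $\E\Delta_l^4\leq C2^{-l}\|u\|_{1,4}^4$.

Let $J_l$ be the piecewise linear interpolation of $J(u)$ at the points $i2^{-l}$. Then $\|J_{l+1}-J_l\|_\infty\leq\Delta_{l+1}$. Hence $J_l$ converges in $L^1(\OO;C[0,1])$, and the limit has distance at most $C2^{-m/4}\|u\|_{1,4}$ from $J_m$. The limit is a version of $J(u)$, because $J(u)$ is continuous in mean square. By Proposition \ref{prop:grid}, $\E\|J_m\|_\infty\leq C\sqrt m\,\|u\|_{1,2}$.
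\end{proof}

\begin{theorem}\label{thm:integr}
Let $\varphi$ be a weight with $\int_0^\infty dx/\varphi(x)<\infty$. If $u\in\LL^{1,2}$ satisfies \eqref{eq:integr}, then $J(u)$ has a version in $L^1(\OO;C[0,1])$.
\end{theorem}

\begin{proof}
We split $Du$ into doubly exponential blocks, as in Tandori's theorem on orthogonal series (see \cite{KS}). Let $\Lambda_0=[0,4)$ and $\Lambda_k=[2^{2^k},2^{2^{k+1}})$ for $k\geq1$. With $R$ as in \eqref{eq:R}, put
\[
g^k_t=\one_{\{\|Du_t\|\in\Lambda_k\}}Du_t,\qquad u^k_t=Rg_t^k,\qquad b_k^2=\E\int_0^1\|g^k_t\|^2\,dt.
\]
By \eqref{eq:R}, $u=\E u+\sum_ku^k$ in $\LL^{1,2}$. Since $\|g^k_t\|\leq2^{2^{k+1}}$, \eqref{eq:R} also gives
\[
\|u^k\|_{1,2}\leq Cb_k,\qquad\|u^k\|_{1,4}\leq C2^{2^k}b_k^{1/2}.
\]
Lemma \ref{lem:two} with $m=2^{k+3}$ shows that $J(u^k)$ has a continuous version with
\begin{equation}\label{eq:uk}
\E\sup_t|J(u^k)(t)|\leq C2^{k/2}b_k+C2^{-2^k}b_k^{1/2}.
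\end{equation}
The second term is summable because $(b_k)$ is bounded. For the first term, note that $\log(e+x)\geq2^{k-1}$ on $\Lambda_k$. Therefore
\begin{align*}
\Big(\sum_k2^{k/2}b_k\Big)^2&\leq\sum_k\frac{2^k}{\varphi(2^{k-1})}\ \sum_k\varphi(2^{k-1})b_k^2\\
&\leq4\int_0^\infty\frac{dx}{\varphi(x)}\ \E\int_0^1\|Du_t\|^2\Phi(\|Du_t\|)\,dt<\infty.
\end{align*}
By \eqref{eq:uk}, the series $\sum_kJ(u^k)$ converges in $L^1(\OO;C[0,1])$. By \eqref{eq:L2} its sum is a version of $J(u-\E u)$. The remaining term $J(\E u)$ is a Wiener integral, which has a version in $L^1(\OO;C[0,1])$.
\end{proof}

\section{Unbounded paths}\label{sec:counter}

We now show that the conditions of the last two sections are sharp. The mechanism is that of the divergent rearrangements of Haar series found by Ul'yanov and Olevski\u{\i} (see \cite[Chapter 3]{KS}). The test in Theorem \ref{thm:test} is equivalent to $\sum_n1/(n\Phi(n))<\infty$, which is also Ul'yanov's criterion for unconditional almost everywhere convergence of such series.

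In our construction, martingale differences are generated in the order of increasing frequency. They are placed in time so that all positive ones come before all negative ones. The difficulty is to do this with a smooth integrand whose frequencies grow only geometrically.

\begin{theorem}\label{thm:counter}
Let $a=(a_j)_{j\geq0}$ be a square summable sequence in $[0,1]$. There is a process $u\in\LL^{1,2}$ with the following properties.
\begin{enumerate}[{\rm (1)}]
\item Almost surely, $\|u\|_{C^1[0,1]}+\|Du\|_{H\otimes H}\leq C\|a\|_{\ell^2}$.
\item For all $2\leq p<\infty$ and $1\leq q<\infty$, $\|u\|_{B_{p,q}}\leq C_p\|a\|_{\ell^q}$.
\item For every doubling weight $\varphi$, the expressions in \eqref{eq:smooth} and \eqref{eq:integr} are at most $C_\varphi\sum_ja_j^2\varphi(j+1)$.
\item If $\sum_ja_j=\infty$, then every version of $J(u)$ has almost surely unbounded paths.
\end{enumerate}
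\end{theorem}

\begin{proof}
\emph{Step 1: a random point of the Cantor set.}
For a word $v=(v_1,\dots,v_j)\in\{0,1\}^j$, $j\geq0$, write $|v|=j$, and let $v|i$ be its initial segment of length $i$. Put $c_v=\sum_{i=1}^j2v_i3^{-i}$, and let $I_v$ be the open middle third of $[c_v,c_v+3^{-j}]$. The intervals $I_v$ are the gaps of the Cantor set. They are disjoint and contain none of the points $c_w$.

Fix $h\in C_c^\infty(0,1)$ with $\|h\|=1$, and let
\[
h_v(t)=|I_v|^{-1/2}h\big((t-\inf I_v)/|I_v|\big),\qquad\xi_v=W(h_v),\qquad s_v=\sin(8^{|v|}\xi_v).
\]
The $h_v$ are orthonormal, so the $\xi_v$ are independent standard Gaussian variables.

Define random words $V_j$ of length $j$ as follows. Let $V_0$ be the empty word. Obtain $V_{j+1}$ from $V_j$ by appending $1$ if $s_{V_j}>0$, and $0$ otherwise. Since $V_j$ depends only on the $\xi_v$ with $|v|<j$, the variables $\eta_j=\xi_{V_j}$ are again independent standard Gaussians. We write $\sigma_j=s_{V_j}=\sin(8^j\eta_j)$.

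\emph{Step 2: the integrand.}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $|v|=j$ put
\[
G_v=\prod_{i=0}^{j-1}\chi\big(2^{j-i+3}(2v_{i+1}-1)\,s_{v|i}\big),\qquad f_v=a_j8^{-j}G_v\cos(8^j\xi_v).
\]
Thus $G_v$ is a smoothed indicator of $\{V_j=v\}$, in which older decisions are smoothed less than recent ones. Define
\[
u^j=\sum_{|v|=j}f_vh_v,\qquad u=\sum_{j\geq0}u^j.
\]

The variable $f_v$ is a smooth function of $\xi_{v|0},\dots,\xi_{v|j}$. Let $\partial_i$ denote the derivative with respect to $\xi_{v|i}$. If $V_j\neq v$, there is an $i<j$ with $(2v_{i+1}-1)s_{v|i}\leq0$. In that case $G_v$, $f_v$ and all their derivatives vanish.

For $i<j$, the $i$th factor of $G_v$ has first derivative bounded by $C2^{j-i}8^i=C8^j4^{i-j}$, and second derivative bounded by $C(8^j4^{i-j})^2$. The factor $\cos(8^j\xi_v)$ obeys the same bounds with $i=j$. With $\one_v=\one_{\{V_j=v\}}$ we conclude that for $0\leq i\leq j$,
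\begin{equation}\label{eq:fv}
|f_v|\leq a_j8^{-j}\one_v,\qquad|\partial_if_v|\leq Ca_j4^{i-j}\one_v,\qquad|\partial_i^2f_v|\leq Ca_j8^j4^{i-j}\one_v.
\end{equation}
It follows that
\[
\|Df_v\|\leq Ca_j\one_v,\qquad|Lf_v|\leq Ca_j\Big(8^j+\sum_{i\leq j}4^{i-j}|\eta_i|\Big)\one_v.
\]
Since $\sum_{|v|=j}\one_v=1$, we obtain
\begin{equation}\label{eq:uj}
\|u^j\|\leq a_j8^{-j},\qquad\|Du^j\|_{H\otimes H}\leq Ca_j,\qquad\|Lu^j\|_p\leq C_pa_j8^j.
\end{equation}

\emph{Step 3: proof of {\rm(1)--(3)}.}
The $u^j$ have disjoint supports in time. By \eqref{eq:uj}, the series for $u$ therefore converges in $\LL^{1,2}$, and $\|Du\|_{H\otimes H}^2\leq C\sum_ja_j^2$. Moreover,
\[
\|u^j\|_{C^1[0,1]}\leq Ca_j8^{-j}3^{3j/2},
\]
and $3^{3/2}<8$. This proves (1).

By \eqref{eq:uj},
\[
\|u^j-P_ru^j\|_p\leq\min\{2\|u^j\|_p,\,r\|Lu^j\|_p\}\leq C_pa_j\min\{8^{-j},r8^j\}.
\]
Hence
\[
2^{k/2}\|u-P_{2^{-k}}u\|_p\leq C_p\sum_{j\geq0}2^{-|k/2-3j|}a_j.
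\]
The matrix on the right has bounded row and column sums, so it is bounded on $\ell^q$. This proves (2).

Let $\varphi$ be doubling. Then there is a $d$ such that $\varphi(yx)\leq C_\varphi y^d\varphi(x)$ for all $y\geq1$. For $m\geq1$ and $n\geq0$,
\[
\log(e+n)\leq\big(1+\log^+(n/m)\big)\log(e+m).
\]
So $\Phi(n)\leq C_\varphi(1+n/m)\Phi(m)$, and therefore
\[
(n+1)\Phi(n)\leq C_\varphi\Phi(m)\,(m+n^2/m).
\]
Taking $m=64^j$ and using \eqref{eq:uj}, we find
\[
\sum_n(n+1)\Phi(n)\|\Pi_nu^j\|_2^2\leq C_\varphi\Phi(64^j)\big(64^j\|u^j\|_2^2+64^{-j}\|Lu^j\|_2^2\big)\leq C_\varphi a_j^2\varphi(j+1).
\]
For each $n$ the processes $\Pi_nu^j$ have disjoint supports in time, so summation over $j$ gives the bound for \eqref{eq:smooth}.

For $t\in I_v$ with $|v|=j$ we have $\|Du_t\|=|h_v(t)|\,\|Df_v\|\leq C3^{j/2}$. Thus $\Phi(\|Du_t\|)\leq C_\varphi\varphi(j+1)$. Together with \eqref{eq:uj} this gives the bound for \eqref{eq:integr}, and (3) is proved.

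\emph{Step 4: the integral along the random branch.}
By \eqref{eq:product}, for $|v|=j$,
\[
\delta(f_vh_v)=f_v\xi_v+a_jG_vs_v,
\]
and this vanishes unless $V_j=v$. Fix a word $w$ of length $m$. By \eqref{eq:L2},
\[
J(u)(c_w)=\sum_{j\geq0}\ \sum_{|v|=j,\ I_v\subset[0,c_w]}\delta(f_vh_v)\qquad\text{in }L^2(\OO).
\]
On the event $\{V_m=w\}$ only the words $v=V_j$ can contribute. If $j\geq m$, then $V_j$ extends $w$, so $I_{V_j}$ lies to the right of $c_w$. If $j<m$, then $I_{V_j}$ lies to the left of $c_w$ exactly when $w_{j+1}=1$, that is, when $\sigma_j>0$.

There are only countably many words $w$. Hence every version of $J(u)$ satisfies, almost surely and for all $m$,
\begin{equation}\label{eq:branch}
J(u)(c_{V_m})=S_m+\sum_{j<m}\one_{\{\sigma_j>0\}}f_{V_j}\eta_j,\qquad S_m:=\sum_{j<m}a_j\Gamma_j\sigma_j^+,
\end{equation}
where
\[
\Gamma_j=G_{V_j}=\prod_{i<j}\chi(2^{j-i+3}|\sigma_i|).
\]
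By \eqref{eq:fv}, the second sum in \eqref{eq:branch} is bounded in absolute value by the integrable random variable $\sum_j8^{-j}|\eta_j|$.

\emph{Step 5: proof of {\rm(4)}.}
Let $\gamma$ be the standard Gaussian density and let $\lambda\geq1$. As $\gamma$ is unimodal, the density of $\lambda\eta_j$ modulo $\pi$ satisfies
\[
\sum_{k\in\mathbb Z}\frac1\lambda\gamma\Big(\frac{x+k\pi}\lambda\Big)\leq\frac{\gamma(0)}\lambda+\frac1\pi\leq1.
\]
Consequently $\P(|\sigma_j|<\varepsilon)\leq2\arcsin\varepsilon\leq\pi\varepsilon$ for $0<\varepsilon\leq1$. This gives
\[
\E\Gamma_j\geq1-\sum_{i<j}\pi2^{i-j-3}\geq\frac12,\qquad\E\sigma_j^+=\frac12\,\E|\sigma_j|\geq\frac1{16}\Big(1-\frac\pi8\Big)\geq\frac1{32}.
\]
Put $\alpha_m=\sum_{j<m}a_j$. Since $\Gamma_j$ and $\sigma_j$ are independent,
\begin{equation}\label{eq:mean}
0\leq S_m\leq\alpha_m,\qquad\E S_m\geq\alpha_m/64.
\end{equation}
It follows that $\P(S_m\geq\alpha_m/128)\geq1/128$. If $\alpha_m\to\infty$, the increasing sequence $(S_m)$ therefore diverges with positive probability.

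Fix $k$. Almost surely $\sigma_i\neq0$ for all $i$, so the first $k$ factors of $\Gamma_j$ equal $1$ for all large $j$. Hence, up to a null set, the event $\{S_m\to\infty\}$ depends only on $(\eta_i)_{i\geq k}$. By Kolmogorov's zero-one law it has probability one. Now \eqref{eq:branch} shows that $J(u)(c_{V_m})\to\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Apply Theorem \ref{thm:counter} with $a_j=1/(j+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Corollary \ref{cor:future} shows that (1) implies (2), and Theorem \ref{thm:integr} shows that (1) implies (3).

Suppose that (1) fails, and put $b_j=1/\varphi(j+1)$. Then $0<b_j\leq1$ and $\sum_jb_j=\infty$. Let $a_j=b_j/(1+b_0+\dots+b_j)$. By the Abel--Dini theorem,
\[
\sum_ja_j=\infty,\qquad\sum_ja_j^2\varphi(j+1)=\sum_j\frac{b_j}{(1+b_0+\dots+b_j)^2}<\infty.
\]
The process of Theorem \ref{thm:counter} then satisfies \eqref{eq:smooth} and \eqref{eq:integr}, and every version of $J(u)$ is almost surely unbounded. Thus (2) and (3) both fail.
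\end{proof}

\begin{remark}\label{rem:gridsharp}
The same construction shows that our two main estimates are optimal.
\begin{enumerate}[(1)]
\item For $a_j=1/(j+1)$ one has $\|u\|_{B_{p,q}}<\infty$ for all $2\leq p<\infty$ and $q>1$. So the index $q=1$ in Theorem \ref{thm:max}(1) cannot be increased for any $p$.
\item Take $a_j=1$ for $j<m$ and $a_j=0$ otherwise. Then $\|u\|_{1,2}\leq C\sqrt m$, while \eqref{eq:branch} and \eqref{eq:mean} give
\[
\E\max_{|w|=m}|J(u)(c_w)|\geq m/64-C.
\]
The maximum is over $N=2^m$ points, so the order $\sqrt{\log N}$ in Proposition \ref{prop:grid} is attained.
\end{enumerate}
\end{remark}

We end with a comparison of the two anticipating integrals.

\begin{example}
The process $u$ of Theorem \ref{thm:intro} has $C^1$ paths. Its forward integral is therefore given by \eqref{eq:PV} with $G=1$ and $M=u$:
\[
\int_0^tu\,d^-W=u_tW_t-\int_0^tu_s'W_s\,ds.
\]
This process is continuous, while $J(u)$ is unbounded. Hence the correction term which relates the forward integral to the Skorohod integral can be unbounded, even if the integrand is continuously differentiable in time and has a bounded Malliavin derivative.
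\end{example}

\end{document}
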